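\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\Mp}{\mathcal{M}^+}
\newcommand{\Mm}{\mathcal{M}^-}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator*{\esssup}{ess\,sup}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[teo]{Remark}
\newtheorem{example}[teo]{Example}

\begin{document}

\title{\bf\Large The optimal coupling condition for a priori estimates in elliptic systems with natural gradient growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.5cm}

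{\small\noindent{\bf Abstract.} We study the Dirichlet problem for the fully nonlinear uniformly elliptic system
$$
-F_i(x,Du_i,D^2u_i)-\langle M_i(x)Du_i,Du_i\rangle=\lambda\,(\calc(x)u)_i+h_i(x),\qquad i=1,\dots,n,
$$
in a bounded $C^{1,1}$ domain, where $\lambda>0$, $0<\mu_1I\le M_i\le\mu_2I$, and $\calc$ is a bounded measurable matrix whose entries may have any sign. We prove the estimate $\norm{u}_\infty\le C(\lambda+(1+\norm{h}_\infty)/\lambda)$, each term of which is sharp, under a complementarity condition on $\calc$. This condition is also necessary, and it holds for an open dense set of matrices. For nonnegative matrices it says that no column vanishes. It is thus strictly weaker than the coupling hypothesis of Nornberg, Schiera and Sirakov, which had been expected to be optimal.

We also show that the Leray--Schauder degree of the system is the Brouwer degree of an explicit map of $\R^n$. This yields noncoercive systems which are solvable for all data, and fully coupled systems with $2^n$ solutions.

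\medskip

\noindent{\bf Keywords.} A priori estimates; Noncooperative system; Natural growth; Complementarity; Multiplicity.

\medskip

\noindent{\bf MSC2020.} 35J47, 35J57, 35J60, 35B45, 47H11, 90C33.\par}

\section{Introduction}

This paper is concerned with the system
\begin{equation}\label{P}\tag{$P_\lambda$}
\left\{
\begin{array}{rcll}
-F_i(x,Du_i,D^2u_i)-\langle M_i(x)Du_i,Du_i\rangle&=&\lambda\displaystyle\sum_{j=1}^n c_{ij}(x)u_j+h_i(x)&\text{ in }\Omega\\
u_1=\dots=u_n&=&0&\text{ on }\partial\Omega.
\end{array}
\right.
\end{equation}
Here $n,N\ge1$, $\Omega\subset\R^N$ is a bounded $C^{1,1}$ domain, the operators $F_i$ are uniformly elliptic, the matrices $M_i$ are bounded and uniformly positive definite, and $c_{ij},h_i\in L^\infty(\Omega)$. We ask for which coupling matrices $\calc=(c_{ij})$ the solutions are a priori bounded. No sign is imposed on $\calc$, so in general the system has neither a comparison principle nor a variational structure. The question is already of interest when every $F_i$ is the Laplacian.

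Let us first recall what is known for one equation. The coercive case $\lambda c\le-c_0<0$ goes back to Boccardo, Murat and Puel \cite{BMP}, while for $\lambda=0$ solvability requires a smallness condition on the data \cite{FM,S10}. Sirakov \cite{S10} noticed that uniqueness may be lost when $\lambda c>0$. This led to the multiplicity results in \cite{JS,ACJT,CJ,Sou} for operators in divergence form, most of which rest on a bound for the solutions when $\lambda$ stays in a compact subset of $(0,\infty)$. For fully nonlinear equations such a bound was obtained from half-Harnack inequalities in \cite{S15,NS}. Sign-changing coefficients $c$ are considered in \cite{DF,DFJ,RS}. In particular, \cite{DFJ} gives an upper bound for variable $M$ when the supports of $c^+$ and $c^-$ are separated.

The system \eqref{P} was studied by Nornberg, Schiera and Sirakov \cite{NSS}, whose result is, to our knowledge, the best one available. They assume that
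\begin{equation}\label{H3}\tag{$H_3$}
\text{all $c_{ij}\ge0$, and the block triangular form of $\calc$ has no zero $1\times1$ diagonal block,}
\end{equation}
the diagonal blocks being irreducible. Under this assumption they prove a uniform bound for $\lambda\in[\Lambda_1,\Lambda_2]\subset(0,\infty)$ and bounded $h$ \cite[Theorem 2.2]{NSS}, and they suggest that the condition on the blocks is optimal. We know of no such bound for \eqref{P} with a general noncooperative coupling. For first order Hamilton--Jacobi systems without monotonicity, see \cite{Ni}.

We improve that theorem in three ways. First, the sign restriction is removed, and \eqref{H3} is replaced by a condition which is necessary and sufficient. For nonnegative matrices the right condition turns out to be that no column of $\calc$ vanishes. Second, the bound holds for all $\lambda>0$ and all $h$, with the optimal dependence on both. Third, the equations may also be coupled through the gradients, with any growth exponent less than two. As an application we compute the degree of \eqref{P}.

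The idea is that a large solution is almost constant. If $\norm{u}_\infty=K$, the right-hand side of \eqref{P} is of order $K$, and the quadratic term then forces each $u_i$ to stay within $O(\sqrt K)$ of its maximum outside a thin boundary layer. So $u/K$ approaches a constant vector $\xi\ge0$, and in the limit the system becomes a complementarity problem for $\xi$.

Several ingredients come from earlier work. The use of two exponential changes, one for each half of the Harnack inequality, and of the quantitative strong maximum principle is taken from \cite{S15,NS,NSS}; see also \cite{ACJT}. We apply these tools in balls of radius $K^{-1/2}$ instead of the whole domain. Harnack chains at this scale are used by Sirakov and Souplet \cite{SS} to find the optimal Harnack constant. Convergence of normalized solutions to a constant is familiar from scalar ergodic problems \cite{LL,Por}. The map $G$ defined below and its degree are standard in linear complementarity theory \cite{CPS}.

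\medskip

Our theorems are stated in Section \ref{sec main}, and the known scalar estimates which we need are collected in Section \ref{sec prelim}. We prove the a priori bounds in Section \ref{sec apriori}, and the degree formula with its consequences in Section \ref{sec mult}. Section \ref{sec opt} contains the proofs of necessity and some examples.

\section{Main Results}\label{sec main}

The matrices $M_i$ are symmetric and measurable, and for some $\mu_1,\mu_2>0$,
\begin{equation}\label{M}\tag{$M$}
\mu_1I\le M_i(x)\le\mu_2I\quad\text{a.e. in }\Omega .
\end{equation}
The operators $F_i$ are measurable in $x$ and satisfy, for some $b\ge0$ and a.e.\ $x\in\Omega$,
\begin{equation}\label{SC}\tag{$SC$}
\begin{cases}
F_i(x,0,0)=0,\\
\Mm(X-Y)-b|\vec p-\vec q\,|\le F_i(x,\vec p,X)-F_i(x,\vec q,Y)\le\Mp(X-Y)+b|\vec p-\vec q\,|,
\end{cases}
\end{equation}
where $\mathcal M^\pm$ are the Pucci operators with constants $0<\lambda_P\le\Lambda_P$. We fix $p>N$. A solution is an $L^p$-viscosity solution in $C(\overline\Omega)^n$. A constant is called \emph{structural} if it depends only on $n,N,p,\Omega,\lambda_P,\Lambda_P,b,\mu_1,\mu_2$.

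Our basic estimate needs nothing more. To bound gradients, and to construct solutions, we use respectively the following two hypotheses, in which $\varpi$ is a modulus of continuity.
\begin{gather}
|F_i(x,0,X)-F_i(y,0,X)|\le\varpi(|x-y|)\norm{X}\quad\text{for }x,y\in\overline\Omega.\label{SCp}\tag{$SC'$}\\
\text{For $f\in L^\infty(\Omega)$, the problem $-F_i(x,Dv,D^2v)=f$, $v|_{\partial\Omega}=0$ is uniquely solvable.}\label{H1}\tag{$H_1$}
\end{gather}
Both hold for Pucci operators, and for linear operators with leading coefficients in $C(\overline\Omega)$.

For $\xi\in\R^n$ we put $|\xi|=\max_i|\xi_i|$. Inequalities, minima, and positive and negative parts of vectors are taken componentwise. We set $\norm{\calc}=\max_i\|\sum_j|c_{ij}|\,\|_\infty$, and define $\Phi,G:\R^n\to\R^n$ by
\begin{equation}\label{defG}
\Phi_i(\xi)=\esssup_{x\in\Omega}\sum_{j=1}^nc_{ij}(x)\xi_j,\qquad G(\xi)=\min\{\xi,-\Phi(\xi)\}=\xi-(\xi+\Phi(\xi))^+ .
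\end{equation}
These maps are Lipschitz and positively homogeneous of degree one. Our coupling condition is
\begin{equation}\label{R}\tag{$R$}
G(\xi)\neq0\quad\text{for all }\xi\ne0 .
\end{equation}
In other words, there is no nonzero $\xi\ge0$ such that $\Phi(\xi)\le0$ and $\xi_i\Phi_i(\xi)=0$ for every $i$. For constant $\calc$ this means that $-\calc$ is an $R_0$-matrix in the sense of \cite{CPS}, which is the case, for instance, if all principal minors of $\calc$ are nonzero.

\begin{teo}\label{th apriori}
Suppose \eqref{M}, \eqref{SC}, \eqref{R}. Then for all $\lambda>0$ and $h\in L^\infty(\Omega)^n$, every solution of \eqref{P} satisfies
\begin{equation}\label{main est}
\norm{u}_\infty\le C\Big(\lambda+\frac{1+\norm{h}_\infty}{\lambda}\Big),
\end{equation}
where $C$ depends only on $\calc$ and on structural constants.
\end{teo}

None of the three terms in \eqref{main est} can be improved, see Example \ref{ex rates}. Negative values of $\lambda$, and negative definite matrices $M_i$, are covered by changing the sign of $\calc$ or of $u_i$. The next theorem shows that \eqref{R} cannot be weakened, whatever the operators are.

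\begin{teo}\label{th necessary}
Suppose \eqref{M}, \eqref{SC}, \eqref{SCp}, \eqref{H1}, and fix $\lambda>0$ and $\bar h\in L^\infty(\Omega)^n$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\calc$ satisfies \eqref{R}.
\item There is $C$ such that $\norm{u}_\infty\le C(1+\norm{h}_\infty)$ for every $h$ and every solution of \eqref{P}.
\item There are $C,\delta>0$ such that $\norm{u}_\infty\le C$ for every solution of \eqref{P} with $h=\bar h$ and with $\calc$ replaced by any $\calc'$ such that $\norm{\calc'-\calc}\le\delta$.
\end{enumerate}
Moreover, the matrices which satisfy \eqref{R} form an open dense subset of $L^\infty(\Omega)^{n\times n}$.
\end{teo}

For the matrices considered in \cite{NSS}, and for all constant cooperative matrices, \eqref{R} is necessary even for a bound with $\calc$ and $\lambda$ fixed and $h$ bounded.

\begin{teo}\label{th coop}
Suppose \eqref{M}, \eqref{SC}, and one of the following:
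$$
\text{(a) $c_{ij}\ge0$ for all $i,j$;}\qquad\text{(b) $\calc$ is constant and $c_{ij}\ge0$ for $i\ne j$.}
$$
\begin{enumerate}[1.]
\item In case (a), \eqref{R} holds if and only if no column of $\calc$ vanishes identically. In case (b), it holds if and only if $\calc\xi\neq0$ for every nonzero $\xi\ge0$.
\item In case (a), the constant in \eqref{main est} depends on $\calc$ only through an upper bound for $\norm{\calc}$ and a positive lower bound for $\min_j\sum_i\int_\Omega c_{ij}$.
\item If \eqref{R} fails and \eqref{SCp}, \eqref{H1} hold, then for each $\lambda>0$ there are a bounded sequence $h^k\in\R^n$ and solutions $u^k$ of \eqref{P} with $h=h^k$ such that $\norm{u^k}_\infty\to\infty$.
\end{enumerate}
\end{teo}

\begin{remark}
Hypothesis \eqref{H3} excludes zero columns, so Theorem \ref{th coop} contains \cite[Theorem 2.2]{NSS}. The matrix $\left(\begin{smallmatrix}0&0\\1&1\end{smallmatrix}\right)$ satisfies \eqref{R} but not \eqref{H3}. Its first equation admits no a priori bound by itself, but the second one has no solution when $u_1$ is large. The role of the columns can already be seen in \cite[Section 4.2]{NSS}, where the first bound on a component of a fully coupled system is derived from one nonzero entry of its column.
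\end{remark}

One may ask whether item 3 extends to arbitrary matrices. It does not, and no other condition on $\calc$ can take the place of \eqref{R} there. Indeed, Example \ref{ex M} gives a constant matrix for which the bound with $h$ bounded is true or false according to the choice of the $M_i$.

Next we allow the equations to be coupled through first order terms $h=h(x,u,Du)$.

\begin{teo}\label{th gradient}
Suppose \eqref{M}, \eqref{SC}, \eqref{SCp}, \eqref{R}, and let $1<\gamma<2$, $\beta,K\ge0$, $\lambda>0$. If $u$ solves \eqref{P} and $|h|\le K+\beta|Du|^\gamma$ a.e.\ in $\Omega$, then
$$\norm{u}_\infty\le C\Big(\lambda+\frac{1+K}{\lambda}\Big),$$
where $C$ depends only on $\calc,\beta,\gamma,\varpi$ and on structural constants.
\end{teo}

This is false for $\gamma=2$, see Example \ref{ex gamma}.

We turn to existence. Under \eqref{R}, let $\deg\calc$ be the Brouwer degree $\deg(G,B,0)$, where $B$ is any ball centered at the origin of $\R^n$. The Leray--Schauder degree of \eqref{P} refers to the fixed point operator recalled in Section \ref{sec mult}.

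\begin{teo}\label{th degree}
Suppose \eqref{M}, \eqref{SC}, \eqref{SCp}, \eqref{H1}, \eqref{R}.
\begin{enumerate}[1.]
\item For all $\lambda>0$ and $h$, the Leray--Schauder degree of \eqref{P} in large balls equals $\deg\calc$. In particular, if $\deg\calc\ne0$ then \eqref{P} is solvable for all $\lambda>0$ and $h$.
\item Assume $\deg\calc\neq1$ and that $(P_0)$ has a solution $u_0\in W^{2,p}_{\rm loc}(\Omega)^n$. Then there is $C$ such that for all small $\lambda>0$ the problem \eqref{P} has two solutions with
$$\norm{u_{\lambda,1}-u_0}_\infty\le C\lambda,\qquad \frac1{C\lambda}\le\norm{u_{\lambda,2}}_\infty\le\frac C\lambda .$$
\item If all $c_{ij}\ge0$, then $\deg\calc=0$.
\end{enumerate}
\end{teo}

For example, $\left(\begin{smallmatrix}1&-2\\-2&1\end{smallmatrix}\right)$ has degree $-1$ (Remark \ref{rem minus}), so the corresponding system is solvable for all data although neither equation is coercive. Finally, for $q\in\R^n$ and $u\in C(\overline\Omega)^n$ set
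$$
G_q(\xi)=\min\{\xi,-\Phi(\xi)-q\},\qquad m(u)=\big(\max_{\overline\Omega}u_1,\dots,\max_{\overline\Omega}u_n\big).
$$

\begin{teo}\label{th many}
Suppose \eqref{M}, \eqref{SC}, \eqref{SCp}, \eqref{H1}. Let $\xi^1,\dots,\xi^l$ be distinct isolated zeros of $G_q$ with nonzero index, and let $\varepsilon>0$. There is $t_0$ such that, if $\lambda>0$ and $t\ge t_0(1+\lambda^2+\norm{h}_\infty)$, then \eqref{P} with $h+tq$ in place of $h$ has distinct solutions $u^1,\dots,u^l$ with $|\lambda m(u^k)/t-\xi^k|<\varepsilon$.

In particular, if $c_{ii}=1$, $c_{ij}=a\in(0,1)$ for $i\neq j$, and $q=-(1,\dots,1)$, there are at least $2^n$ solutions.
\end{teo}

\section{Preliminaries}\label{sec prelim}

We write $H_i[v]=F_i(x,Dv,D^2v)+\langle M_i(x)Dv,Dv\rangle$ and $H[u]=(H_1[u_1],\dots,H_n[u_n])$. When $v$ is scalar, $H[v]$ stands for any one of the $H_i[v]$, and $m(v)=\max_{\overline\Omega}v$. By \eqref{M}, \eqref{SC} and Young's inequality,
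\begin{equation}\label{extremal}
\Mm(D^2v)+a_1|Dv|^2-b_0\le H[v]\le\Mp(D^2v)+a_2|Dv|^2+b_0,
\end{equation}
where $a_1=\mu_1/2$, $a_2=2\mu_2$ and $b_0=b^2/(2\mu_1)$. We put $d(x)=\operatorname{dist}(x,\partial\Omega)$.

\begin{defi}[\cite{CCKS}]\label{def visc}
A continuous function $v$ is an $L^p$-viscosity subsolution (supersolution) of $-H[v]=f$ if the following holds. Whenever $\varphi\in W^{2,p}_{\rm loc}$ and $\varepsilon>0$ satisfy $H[\varphi]+f\le-\varepsilon$ $(\ge\varepsilon)$ a.e.\ in an open set $\mathcal O$, the function $v-\varphi$ has no local maximum (minimum) in $\mathcal O$.
\end{defi}

If in addition $v,\varphi\in C(\overline{\mathcal O})$, the maximum (minimum) of $v-\varphi$ is therefore attained on $\partial\mathcal O$. This is all that we mean by ``comparison''. Systems are understood equation by equation, with the right-hand sides regarded as functions of $x$.

The next lemma is a form of \cite[Lemma 2.3]{S10}. All inequalities are in the $L^p$-viscosity sense.

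\begin{lem}[Exponential change]\label{lem exp}
Let $a>0$ and $0\le g\in L^\infty$. If $\Mm(D^2v)+a|Dv|^2\le-g$, then $w=e^{av/\Lambda_P}$ satisfies $\Mm(D^2w)\le-(a/\Lambda_P)gw$. If $\Mp(D^2v)+a|Dv|^2\ge0$, then $z=e^{av/\lambda_P}$ satisfies $\Mp(D^2z)\ge0$.
\end{lem}

We need the weak Harnack inequality and the local maximum principle \cite[Theorem 4.8]{CC}, Krylov's quantitative strong maximum principle \cite[Corollary 3.1]{S18}, and the solvability of Pucci's equation \cite[Theorem 2.2]{S18}.

\begin{teo}\label{th tools}
There are $\nu,c,C>0$, depending only on $N,p,\lambda_P,\Lambda_P$, with the following properties.
\begin{enumerate}[(i)]
\item (WHI) If $w\ge0$ and $\Mm(D^2w)\le0$ in $B_2$, then $\big(\int_{B_{3/2}}w^\nu\big)^{1/\nu}\le C\inf_{B_1}w$.
\item (LMP) If $z\ge0$ and $\Mp(D^2z)\ge0$ in $B_2$, then $\sup_{B_1}z\le C_t\big(\int_{B_{3/2}}z^t\big)^{1/t}$ for each $t>0$, where $C_t$ depends also on $t$.
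\item (QSMP) If $w\ge0$ and $\Mm(D^2w)\le-\mathbf 1_Z$ in $B_2$, with $Z\subset B_1$, then $\inf_{B_1}w\ge c|Z|^{1/\nu}$.
\item If $g\in L^p(B_2)$, there is $z\in W^{2,p}(B_2)$ with $\Mp(D^2z)=g$ and $\norm{Dz}_\infty\le C\norm{g}_{L^p(B_2)}$.
\end{enumerate}
\end{teo}

Lastly, we recall a special case of \cite[Theorem 1.1]{N}.

\begin{teo}[$C^{1,\alpha}$ estimates]\label{th reg}
Assume \eqref{M}, \eqref{SC}, \eqref{SCp}. Let $-H[v]=f$ in a bounded domain, with $\norm{v}_\infty+\norm{f}_\infty\le K$. Then, for some $\alpha\in(0,1)$, $v$ is bounded in $C^{1,\alpha}$ on compact subsets, in terms of $K$ and of the constants and the modulus in the hypotheses. The bound is global if the domain is $C^{1,1}$ and $v$ vanishes on its boundary. The same holds with $F_i$ in place of $H$.
\end{teo}

\section{A priori estimates for systems}\label{sec apriori}

Hypotheses \eqref{M} and \eqref{SC} are assumed from now on. We fix $\gamma\in(1,2)$, and let structural constants depend on it. Except in Theorem \ref{th gradient} one may take $\gamma=3/2$. For $L\ge1$ and a bounded scalar or vector function $f$, we set
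$$
W_L=\max\{1,(Ld)^{-\gamma}\},\qquad [f]=\min\{L^2:\ L\ge1,\ |f|\le L^2W_L\text{ a.e. in }\Omega\}.
$$
Thus $1\le[f]\le1+\norm{f}_\infty$. Since $L^2W_L=\max\{L^2,L^{2-\gamma}d^{-\gamma}\}$, we have
\begin{equation}\label{weights}
\ell^2W_\ell\le(\ell/L)^{2-\gamma}L^2W_L\quad\text{for }1\le\ell\le L .
\end{equation}

\subsection{Estimates from below}

We first show that at small scales the oscillation of a solution is bounded independently of its size.

\begin{lem}\label{lem osc}
There are structural constants $\varepsilon_0,C>0$ such that, if $-H[v]=f$ in a ball $B_{2\rho}\subset\Omega$ and $\rho^2(|f|+b_0)\le\varepsilon_0$ there, then $\operatorname{osc}_{B_\rho}v\le C$.
\end{lem}

\begin{proof}
We rescale the ball to $B_2$ and add a constant to $v$, so that $\inf_{B_1}v=0$. By \eqref{extremal},
$$\Mm(D^2v)+a_1|Dv|^2\le\varepsilon_0,\qquad\Mp(D^2v)+a_2|Dv|^2\ge-\varepsilon_0\quad\text{in }B_2 .$$
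Let $\delta=\lambda_P/(16a_2)$, $\varepsilon_0=\lambda_P\delta/2$ and $v_\pm=v\pm\delta|x|^2/2$. Then
\begin{align*}
\Mm(D^2v_-)+\tfrac{a_1}2|Dv_-|^2&\le\varepsilon_0-\lambda_P\delta+4a_1\delta^2\le0,\\
\Mp(D^2v_+)+2a_2|Dv_+|^2&\ge-\varepsilon_0+\lambda_P\delta-8a_2\delta^2=0 .
\end{align*}
Set $\alpha_1=a_1/(2\Lambda_P)$ and $\alpha_2=2a_2/\lambda_P$. By Lemma \ref{lem exp}, WHI applies to $e^{\alpha_1v_-}$ and LMP applies to $e^{\alpha_2v_+}$. Since $|v_\pm-v|\le2\delta$, the first gives $\int_{B_{3/2}}e^{\nu\alpha_1v}\le C$. The second, with $t=\nu\alpha_1/\alpha_2$, then gives $\sup_{B_1}v\le C$.
\end{proof}

For a small structural constant $\eta\in(0,1)$, to be fixed in a moment, we write
$$\Omega_L=\{x\in\Omega:\ d(x)\ge\eta/L\}.$$
Note that $W_L\le\eta^{-\gamma}$ in $\Omega_L$. In the layer $\Omega\setminus\Omega_L$ we use the following barrier.

\begin{lem}\label{lem barrier}
There is a structural constant $\sigma$ such that, for all small $\eta$ and all $L\ge1$, some function $\psi\in W^{2,\infty}_{\rm loc}(\Omega)\cap C(\overline\Omega)$ satisfies $0\le\psi\le\sigma$, $\psi=\sigma$ in $\Omega_L$, and
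$$\Mp(D^2\psi)+a_2|D\psi|^2+b_0\le-2L^2W_L\quad\text{a.e. in }\Omega\setminus\Omega_L .$$
\end{lem}

\begin{proof}
Let $\phi(y)=\int_0^y(t^{1-\gamma}-1)^+dt$. For $0<y<1$ we have $\phi''=-(\gamma-1)y^{-\gamma}$, and both $\phi'$ and $(\phi')^2$ lie between $0$ and $y^{-\gamma}$. Take
$$r=\eta/L,\qquad\delta=\lambda_P(\gamma-1)/(2a_2),\qquad\psi=\delta\phi(d/r),\qquad\sigma=\delta\phi(1).$$
The function $d$ is $C^{1,1}$ near $\partial\Omega$. Hence, a.e.\ in the set where $y=d/r<1$,
$$
\Mp(D^2\psi)+a_2|D\psi|^2+b_0\le\frac{\delta}{r^2y^\gamma}\Big(-\lambda_P(\gamma-1)+Cr+a_2\delta+\frac{b_0r^2}\delta\Big)\le-\frac{\delta\lambda_P(\gamma-1)}{4r^2y^\gamma}
$$
if $\eta$ is small. In this set $r^{-2}y^{-\gamma}=\eta^{\gamma-2}L^2W_L$, and $\eta^{\gamma-2}\to\infty$ as $\eta\to0$.
\end{proof}

We now fix $\eta$ so small that Lemma \ref{lem barrier} holds and $(1+b_0)\eta^{2-\gamma}\le\varepsilon_0$. Since $\Omega$ is connected and $C^{1,1}$, we may also assume two geometric properties, for every $L\ge1$. Each point of $\Omega\setminus\Omega_L$ is joined to $\Omega_L$ by a normal segment along which $d$ grows with unit speed. Any two points of $\Omega_L$ are joined within $\Omega_L$ by a curve of length at most $C(\Omega)$.

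\begin{prop}\label{prop flat}
Let $v\in C(\overline\Omega)$ solve $-H[v]=f$ in $\Omega$, $v=0$ on $\partial\Omega$, where $f\in L^\infty(\Omega)$ and $[f]\le L^2$. Then, with structural constants:
\begin{enumerate}[(i)]
\item $v\ge-CL$ in $\Omega$.
\item $m(v)-v\le C\big(L+\ln^+\frac1{Ld}\big)\le C'LW_L$ in $\Omega$. In particular, $m(v)-v\le C''L$ in $\Omega_L$.
\item If $\esssup_{\Omega_L}f<0$, then $m(v)\le\sigma$.
\item If \eqref{SCp} holds, then $|Dv|\le C\max\{L,1/d\}$, where $C$ depends also on $\varpi$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\varphi=\ell\,(x_1-\max_{\overline\Omega}x_1)-\psi$, where $\ell>0$ and $a_1\ell^2=2\eta^{-\gamma}L^2+b_0$. By \eqref{extremal},
$$H[\varphi]\ge-\Mp(D^2\psi)+a_1|D\varphi|^2-b_0\ge2L^2W_L\quad\text{a.e. in }\Omega .$$
The last inequality follows from Lemma \ref{lem barrier} in $\Omega\setminus\Omega_L$, and from the choice of $\ell$ in $\Omega_L$. Thus $H[\varphi]+f\ge1$. Since $\varphi\le0$, comparison gives $v\ge\varphi\ge-CL$.

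(iii) We have $H[\psi]+f\le-1$ a.e.\ in $\Omega\setminus\Omega_L$, and $H[\psi]+f=f$ a.e.\ in $\Omega_L$. Comparison in $\Omega$ gives $v\le\psi\le\sigma$.

(ii) Comparison with $\psi$ in the open set $\Omega\setminus\Omega_L$ needs no sign condition on $f$. Together with (i) it gives
\begin{equation}\label{max inside}
m(v)\le\sigma+\max_{\Omega_L}v^+\le\max_{\Omega_L}v+CL .
\end{equation}
For $x\in\Omega$ let $\rho=\rho(x)=\frac14\min\{d(x),\eta/L\}$. In $B_{2\rho}(x)$ we have $d\ge\rho$, so $W_L\le(L\rho)^{-\gamma}$ and $\rho^2(|f|+b_0)\le(1+b_0)\eta^{2-\gamma}\le\varepsilon_0$. By Lemma \ref{lem osc},
\begin{equation}\label{local osc}
\operatorname{osc}_{B_{\rho(x)}(x)}v\le C\quad\text{for all }x\in\Omega .
\end{equation}
Two points of $\Omega_L$ are linked by a chain of at most $CL$ such balls. So $\operatorname{osc}_{\Omega_L}v\le CL$, and (ii) holds in $\Omega_L$ by \eqref{max inside}. From a point $x\notin\Omega_L$ we move along the normal, multiplying $d$ by $9/8$ at each step, until we reach $\Omega_L$. This takes at most $C(1+\ln\frac1{Ld(x)})$ steps, and by \eqref{local osc} each step changes $v$ by at most $C$.

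(iv) The function $y\mapsto v(x+\rho y)-v(x)$ is bounded in $B_1$ by \eqref{local osc}. Since $\rho\le1$, it solves an equation which satisfies the same hypotheses, with right-hand side bounded by $\varepsilon_0$. Theorem \ref{th reg} gives $\rho|Dv(x)|\le C$.
\end{proof}

\subsection{Estimates from above}

The next lemma shows that the mere existence of a supersolution limits the positive part of the right-hand side.

\begin{lem}\label{lem obstruction}
There is a structural constant $\varepsilon_1>0$, and for each $\theta\in(0,1]$ a number $A=A(\theta)>0$ depending only on $\theta$ and structural constants, with the following property. If $B_{2\rho}\subset\Omega$ and $f\in L^\infty(B_{2\rho})$ satisfies
$$
\rho^{2-N/p}\norm{f^-+b_0}_{L^p(B_{2\rho})}\le\varepsilon_1,\qquad|\{f\ge A\rho^{-2}\}\cap B_\rho|\ge\theta|B_\rho|,
$$
then $-H[v]=f$ has no supersolution in $B_{2\rho}$.
\end{lem}

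\begin{proof}
After rescaling, a supersolution satisfies $\Mm(D^2v)+a_1|Dv|^2\le g-A\mathbf 1_Z$ in $B_2$, where $\norm{g}_{L^p(B_2)}\le\varepsilon_1$, $Z\subset B_1$ and $|Z|\ge\theta|B_1|$. By Theorem \ref{th tools}(iv) there is $z\in W^{2,p}(B_2)$ with $\Mp(D^2z)=-g-\varepsilon_1$ and $|Dz|\le C\varepsilon_1$. We choose $\varepsilon_1$ so that $a_1C^2\varepsilon_1\le1$. Since $z$ may be subtracted from test functions, $V=v+z$ satisfies
$$\Mm(D^2V)+\tfrac{a_1}2|DV|^2\le-A\mathbf 1_Z-\varepsilon_1+a_1|Dz|^2\le-A\mathbf 1_Z .$$
Let $w=e^{\alpha_1V}$ with $\alpha_1=a_1/(2\Lambda_P)$, and let $w_0=\inf_{B_1}w>0$. By Lemma \ref{lem exp} we have $\Mm(D^2w)\le-\alpha_1Aw_0\mathbf 1_Z$. So QSMP yields $w_0\ge c\,\alpha_1A(\theta|B_1|)^{1/\nu}w_0$, which is impossible for large $A$.
\end{proof}

We can now describe the possible limits of large right-hand sides. In the following statement the operator may depend on $k$, as long as the structural constants are fixed.

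\begin{prop}\label{prop limit}
Let $v_k\in C(\overline\Omega)$ solve $-H[v_k]=f_k\in L^\infty(\Omega)$, $v_k=0$ on $\partial\Omega$. Assume that $[f_k]\le L_k^2$, $L_k\to\infty$, and $\norm{L_k^{-2}f_k-g}_{L^\infty(\Omega_{L_k})}\to0$ for some $g\in L^\infty(\Omega)$. Then $\esssup_\Omega g\le0$. If this inequality is strict, then $m(v_k)\le\sigma$ for large $k$.
\end{prop}

\begin{proof}
The second assertion follows from Proposition \ref{prop flat}(iii). For the first, suppose that $g\ge2\delta>0$ on a set $Z$ of positive measure, and let $x_0\in\Omega$ be a density point of $Z$. Take $A=A(1/2)$, $\rho_k^2=A/(\delta L_k^2)$, and consider balls centered at $x_0$.

For large $k$ we have $B_{2\rho_k}\subset\Omega_{L_k}$. In this ball $\rho_k^2|f_k|\le\eta^{-\gamma}A/\delta$, and $f_k\ge\delta L_k^2=A\rho_k^{-2}$ a.e.\ on $Z\cap B_{2\rho_k}$. Hence
$$\rho_k^{2-N/p}\norm{f_k^-+b_0}_{L^p(B_{2\rho_k})}\le C\Big(\frac{|B_{2\rho_k}\setminus Z|}{|B_{2\rho_k}|}\Big)^{1/p}+C\rho_k^2\to0,$$
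while $|Z\cap B_{\rho_k}|\ge\frac12|B_{\rho_k}|$ for large $k$. This contradicts Lemma \ref{lem obstruction}.
\end{proof}

We apply this to a family of systems which contains \eqref{P}, and which will also serve to compute the degree and to construct unbounded solutions. For $\tau\in[0,1]$ and $s\in\R^n$, consider
\begin{equation}\label{A}\tag{$A_{\tau,s}$}
\left\{
\begin{array}{rcll}
-H[u]&=&\tau(\lambda\calc u+h)+\chi(x)\big\{s-\lambda m(u)-\tau\Phi(\lambda m(u))\big\}&\text{ in }\Omega\\
u&=&0&\text{ on }\partial\Omega .
\end{array}
\right.
\end{equation}
Here $\chi$ is any measurable function such that
\begin{equation}\label{chi}
0\le\chi\le1,\qquad\chi=1\ \text{ where }\ Td\ge1,\qquad T:=\lambda\norm{u}_\infty+|s| .
\end{equation}
The case $\chi\not\equiv1$ is needed only for Theorem \ref{th necessary}. Hypothesis \eqref{R} is not assumed in the next result.

\begin{prop}\label{prop key}
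For each $\varepsilon>0$ there is $C_\varepsilon$, depending only on $\varepsilon$, $\calc$ and structural constants, such that every solution of \eqref{A} with $\lambda>0$ satisfies
$$
|\lambda m(u)-s^+|+\lambda\norm{u^-}_\infty\le\varepsilon|s|+C_\varepsilon(\lambda^2+[h]).
$$
\end{prop}

\begin{proof}
Call the left-hand side $\mathcal E$. If the claim is false, then for each $k$ there are operators, data $\lambda,h,\tau,s,\chi$ and a solution $u$ such that $\mathcal E>\varepsilon|s|+k(\lambda^2+[h])$. We omit the index $k$. From $\mathcal E\le2T$ and $T\le\mathcal E+2|s|$ we obtain
\begin{equation}\label{contra}
\frac{\lambda^2+[h]}T\to0,\qquad T\to\infty,\qquad T\le(1+2/\varepsilon)\,\mathcal E .
\end{equation}
Along a subsequence, $\lambda m(u)/T\to\xi\ge0$, $s/T\to\bar s$ and $\tau\to\bar\tau$.

Let $f$ be the right-hand side of \eqref{A}, and $L^2=(4\norm{\calc}+2)T$. Then $|f-\tau h|\le L^2/2$, and $|h|\le o(1)L^2W_L$ by \eqref{weights} and \eqref{contra}. So $[f]\le L^2$ for large $k$, and $\norm{h}_{L^\infty(\Omega_L)}=o(T)$. Since $\lambda L/T=C\lambda/\sqrt T\to0$, Proposition \ref{prop flat}(i),(ii) gives
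$$\lambda\norm{u^-}_\infty/T\to0,\qquad\norm{\lambda u/T-\xi}_{L^\infty(\Omega_L)}\to0 .$$
Moreover $\chi=1$ in $\Omega_L$ for large $k$, because $T/L\to\infty$. Therefore
$$\norm{f/T-g}_{L^\infty(\Omega_L)}\to0,\qquad\text{where }\ g(x)=\bar\tau\big(\calc(x)\xi-\Phi(\xi)\big)+\bar s-\xi .$$

By the definition of $\Phi$, $\esssup_\Omega g_i=\bar s_i-\xi_i$. We apply Proposition \ref{prop limit} to the $i$-th equation. It gives $\bar s_i\le\xi_i$. If $\bar s_i<\xi_i$, it also gives $m(u_i)\le\sigma$, and then $\xi_i=0$ since $\lambda/T\to0$. In either case $\xi_i=\bar s_i^{\,+}$. Thus $\mathcal E/T\to0$, in contradiction with \eqref{contra}.
\end{proof}

\subsection{Proof of Theorems \ref{th apriori} and \ref{th gradient}}

Let $u$ solve \eqref{P} and set $\xi=\lambda m(u)$. Then $u$ solves \eqref{A} with $\tau=1$, $\chi\equiv1$ and $s=\xi+\Phi(\xi)$. By \eqref{defG} we have $\xi-s^+=G(\xi)$ and $|s|\le(1+\norm{\calc})|\xi|$. Proposition \ref{prop key} therefore shows that, for any matrix $\calc$ and any $\varepsilon>0$,
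\begin{equation}\label{almost zero}
|G(\xi)|+\lambda\norm{u^-}_\infty\le\varepsilon|\xi|+C_\varepsilon(\lambda^2+[h]).
\end{equation}
Under \eqref{R}, $\kappa=\min_{|\zeta|=1}|G(\zeta)|$ is positive and $|G(\xi)|\ge\kappa|\xi|$. Taking $\varepsilon=\kappa/2$, and noting that $|\xi|=\lambda\norm{u^+}_\infty$, we get
\begin{equation}\label{weighted est}
\lambda\norm{u}_\infty\le C(\lambda^2+[h]).
\end{equation}
Since $[h]\le1+\norm{h}_\infty$, Theorem \ref{th apriori} follows.

For Theorem \ref{th gradient}, observe that by \eqref{weights} an inequality $|g|\le C\ell^2W_\ell$ implies $[g]\le C'\ell^2$. Let $L^2=[\lambda\calc u+h]$. The observation and \eqref{weighted est} give $L^2\le C(\lambda^2+[h])$. By Proposition \ref{prop flat}(iv),
$$|h|\le K+C\max\{L^\gamma,d^{-\gamma}\}\le C\ell^2W_\ell,\qquad\text{where }\ell^2=K+L^\gamma .$$
Hence $[h]\le CK+C(\lambda^2+[h])^{\gamma/2}$. As $\gamma<2$, Young's inequality yields $[h]\le C(1+K+\lambda^2)$, and we conclude by \eqref{weighted est}. \qed

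\subsection{Proof of Theorem \ref{th coop}, items 1 and 2}

In both cases, $\xi\ge0$ and $\xi_i=0$ imply $\Phi_i(\xi)\ge0$. So $G(\xi)=0$ if and only if $\xi\ge0$ and $\Phi(\xi)=0$. In case (b) the last equality reads $\calc\xi=0$. In case (a) it says that the $j$-th column vanishes whenever $\xi_j>0$. This proves item 1.

Suppose that item 2 is false. Then there are $B,\omega>0$ and a sequence of problems, with $c_{ij}\ge0$, $\norm{\calc}\le B$ and $\min_j\sum_i\int_\Omega c_{ij}\ge\omega$, which have solutions such that $T=\lambda\norm{u}_\infty$ satisfies $(1+\lambda^2+\norm{h}_\infty)/T\to0$. We use Proposition \ref{prop flat} with $f=\lambda\calc u+h$ and $L^2=(B+1)T$. It shows that $\lambda u\ge-o(T)$ in $\Omega$. So eventually $\lambda m(u_j)=T$ for some $j$, and then $\lambda u_j\ge T/2$ in $\Omega_L$.

Choose $i$ with $\int_\Omega c_{ij}\ge\omega/n$, and let $Z=\{c_{ij}\ge\delta\}\cap\{d\ge\delta\}$. Since
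$$\omega/n\le\delta|\Omega|+B\,|\{d<\delta\}|+B\,|Z|,$$
we can fix $\delta\in(0,1)$, the same for the whole sequence, so that $|Z|\ge\delta|\Omega|$. As $\calc$ is nonnegative, we eventually have
$$f_i\ge\delta T/4\ \text{ in }Z,\qquad f_i\ge-o(T)\ \text{ in }\Omega .$$
Let $\rho^2=4A(\delta)/(\delta T)$, so that eventually $3\rho<\delta$. By Fubini's theorem $\int_\Omega|Z\cap B_\rho(x)|\,dx=|Z|\,|B_\rho|$. Hence $|Z\cap B_\rho(x)|\ge\delta|B_\rho|$ for some $x$, and then $B_{2\rho}(x)\subset\Omega$. Since $\rho^2\norm{f_i^-+b_0}_\infty\to0$, this contradicts Lemma \ref{lem obstruction}. \qed

\section{Multiplicity results for systems}\label{sec mult}

In this section we also assume \eqref{SCp} and \eqref{H1}. Let $E=C^1(\overline\Omega)^n$, and let $\mathcal B_R$ be the open ball of radius $R$ in $E$. We denote by $S:L^\infty(\Omega)^n\to E$ the solution operator of the $n$ problems in \eqref{H1}. It is completely continuous, by Theorem \ref{th reg}, uniqueness, and the stability of $L^p$-viscosity solutions \cite[Theorem 3.8]{CCKS}. As in \cite{NSS}, the solutions of \eqref{P} are the fixed points of
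$$\mathcal T_{\lambda,h}u=S\big(Q(u)+\lambda\calc u+h\big),\qquad Q(u)_i=\langle M_iDu_i,Du_i\rangle .$$
By Theorem \ref{th reg}, bounds in $L^\infty$ for solutions and their right-hand sides imply bounds in $E$.

Given $\lambda>0$, $h$ and $\theta\in[0,1]$, we set $\mathcal A^\theta_{\tau,s}u=S(Q(u)+f)$, where $f$ is the right-hand side of \eqref{A} with
\begin{equation}\label{chi theta}
\chi=1-\theta+\theta\min\{1,(2Td-1)^+\},\qquad T=\lambda\norm{u}_\infty+|s| .
\end{equation}
This $\chi$ satisfies \eqref{chi}, and $\mathcal A^\theta_{\tau,s}u$ is completely continuous in $(u,\tau,s,\theta)$.

\begin{lem}\label{lem degree one}
If $s$ stays in a bounded set and $R$ is large, then for all $\tau,\theta\in[0,1]$ the fixed points of $\mathcal A^\theta_{\tau,s}$ lie in $\mathcal B_R$, and $\deg(I-\mathcal A^\theta_{\tau,s},\mathcal B_R,0)=1$.
\end{lem}

\begin{proof}
The bound follows from Proposition \ref{prop key}. By homotopy we may then take $\tau=\theta=0$ and $s=0$, in which case the operator is $S(Q(u)-\lambda m(u))$. Since $S(0)=0$, it suffices to show that $u=S(t\{Q(u)-\lambda m(u)\})$, with $0<t\le1$, implies $u=0$. If $m(u_i)>0$, then $u_i$ solves an equation whose right-hand side is the negative constant $-t\lambda m(u_i)$, and comparison with $0$ gives the contradiction $u_i\le0$. So $m(u)=0$. Then $u=S(tQ(u))\ge0$ by the maximum principle, and $u=0$.
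\end{proof}

\begin{prop}\label{prop degree}
Let $q\in\R^n$, and let $U\subset\R^n$ be a bounded open set with $G_q\neq0$ on $\partial U$. There is $t_0>0$ such that, for $\lambda>0$, $t\ge t_0(1+\lambda^2+\norm{h}_\infty)$ and all large $R$,
$$
\deg(I-\mathcal T_{\lambda,h+tq},\mathcal O,0)=\deg(G_q,U,0),\qquad\text{where }\ \mathcal O=\{u\in\mathcal B_R:\ \lambda m(u)\in tU\}.
$$
\end{prop}

\begin{proof}
Put $s(\xi)=\xi+\Phi(\xi)+tq$. Then $\xi-s(\xi)^+=tG_q(\xi/t)$, and $|s(\xi)|\le C_1t$ for $\xi\in t\overline U$. On $\mathcal B_R\times tU\subset E\times\R^n$ consider the compact perturbations of the identity
$$
\Psi_\tau(u,\xi)=\Big(u-\mathcal A^0_{\tau,s(\xi)}u,\ \ \xi-\tau\lambda m(u)-(1-\tau)s(\xi)^+\Big),\qquad\tau\in[0,1].
$$
Let $\delta=\min_{\partial U}|G_q|$. If $\Psi_\tau(u,\xi)=0$ with $\xi\in t\overline U$, then Proposition \ref{prop key}, with $\varepsilon=\delta/(2C_1)$, gives
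$$t\,|G_q(\xi/t)|=\tau\,|\lambda m(u)-s(\xi)^+|\le\delta t/2+C_\varepsilon(1+\lambda^2+\norm{h}_\infty)<\delta t$$
for the choice $t_0=3C_\varepsilon/\delta$. So $\xi\notin t\,\partial U$. Also $u\in\mathcal B_R$ for large $R$, by Lemma \ref{lem degree one}. Hence $\Psi_0$ and $\Psi_1$ have the same degree in $\mathcal B_R\times tU$.

The second component of $\Psi_0$ is $tG_q(\xi/t)$, which does not involve $u$. By Lemma \ref{lem degree one} we may deform $s(\xi)$ linearly to $0$ in the first component. The product formula then shows that the degree of $\Psi_0$ is $\deg(G_q,U,0)$.

The second component of $\Psi_1$ is $\xi-\lambda m(u)$. Where it vanishes we have $\mathcal A^0_{1,s(\xi)}u=\mathcal T_{\lambda,h+tq}u$. So the zero set stays the same along the affine homotopy from $\Psi_1$ to
$$\Psi(u,\xi)=\big(u-\mathcal T_{\lambda,h+tq}u,\ \xi-\lambda m(u)\big).$$
In particular, $\mathcal T_{\lambda,h+tq}$ has no fixed point on $\partial\mathcal O$. By excision, $\Psi$ has the same degree in $\mathcal B_R\times tU$, in $\mathcal O\times tU$ and in $\mathcal O\times B$, where $B\supset t\overline U$ is an open ball centered at $0$. In the last set we deform $\xi-\lambda m(u)$ linearly to $\xi$, and obtain the degree $\deg(I-\mathcal T_{\lambda,h+tq},\mathcal O,0)$.
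\end{proof}

\subsection{Proof of Theorem \ref{th degree}}

For item 1 we use Proposition \ref{prop degree} with $q=0$ and $U$ the unit ball. If $t$ and $R$ are large, $\mathcal O$ contains all solutions by Theorem \ref{th apriori}, and we conclude by excision.

For item 3, note that $G(\xi)=(1,\dots,1)$ would imply $\xi\ge0$ and $\Phi_i(\xi)<0$, which is impossible when all $c_{ij}\ge0$. Since $|G(\xi)|\ge\kappa|\xi|$, in a large ball $G$ has the same degree at $0$ as at $(1,\dots,1)$. This degree is zero.

We turn to item 2. By Theorem \ref{th reg}, $u_0\in E$. Take a positive function $\zeta=C_2-C_3e^{C_4x_1}$ on $\overline\Omega$ such that $\Mp(D^2\zeta)+(b+2\mu_2\norm{Du_0}_\infty)|D\zeta|\le-2$. By \eqref{SC} and \eqref{M} there is $\varepsilon_*>0$ such that, componentwise,
$$H[u_0+\varepsilon\zeta]\le-h-\varepsilon,\qquad H[u_0-\varepsilon\zeta]\ge-h+\varepsilon\qquad\text{for }0<\varepsilon\le\varepsilon_* .$$
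By comparison, every solution of $-H[u]=f$ which vanishes on $\partial\Omega$ satisfies
\begin{equation}\label{near u0}
u\le u_0\ \text{ if }f\le h,\qquad\norm{u-u_0}_\infty\le\norm{\zeta}_\infty\norm{f-h}_\infty\ \text{ if }\norm{f-h}_\infty<\varepsilon_* .
\end{equation}

In particular $u_0$ is the only solution of $(P_0)$. We claim that its index is $1$. The solutions of $-H[u]=h-\theta m(u)$, $\theta\in[0,1]$, with zero boundary values are bounded above by \eqref{near u0}, and then below by Proposition \ref{prop flat}(i). For $\theta=1$ this is the system $(A_{1,0})$ with $\calc=0$, $\lambda=1$ and $\chi\equiv1$. So the claim follows from Lemma \ref{lem degree one}.

Let $R_0=\norm{u_0}_\infty+\varepsilon_*\norm{\zeta}_\infty$. By \eqref{near u0}, a solution of \eqref{P} with $\norm{u}_\infty\ge R_0$ must satisfy $\lambda\norm{\calc}\norm{u}_\infty\ge\varepsilon_*$. Hence no solution has $\norm{u}_\infty=R_0$ when $0\le\lambda<\varepsilon_*/(\norm{\calc}R_0)$. For these $\lambda$ and large $R$, the degree of $I-\mathcal T_{\lambda,h}$ in $\mathcal B_R\cap\{\norm{u}_\infty<R_0\}$ is therefore $1$. This gives $u_{\lambda,1}$, and its estimate follows from \eqref{near u0}. For $\lambda>0$ the total degree is $\deg\calc\ne1$, so there is a solution with $\norm{u_{\lambda,2}}_\infty>R_0$. It satisfies $\lambda\norm{\calc}\norm{u_{\lambda,2}}_\infty\ge\varepsilon_*$, and the upper bound is Theorem \ref{th apriori}. \qed

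\subsection{Proof of Theorem \ref{th many}}

The first statement is Proposition \ref{prop degree}, applied to small disjoint balls centered at the points $\xi^k$.

Now let $\calc$ be constant and $q=-(1,\dots,1)$. Suppose that $\xi$ is a zero of $G_q$ with support $J$, and that $(\calc\xi)_i<1$ for $i\notin J$. Then $G_q$ is affine near $\xi$, with determinant $\det(-c_{ij})_{i,j\in J}$, understood as $1$ if $J=\emptyset$. For the matrix in the statement, each of the $2^n$ sets $J\subset\{1,\dots,n\}$ carries such a zero, namely $\xi=\mathbf 1_J/(1+a(|J|-1))$. The matrix is positive definite, so this zero is isolated and has index $(-1)^{|J|}$. \qed

\begin{remark}\label{rem minus}
Under \eqref{R}, $\deg\calc$ is the degree of any $G_q$ in a large ball, because $|G_q-G|\le|q|$. For $\calc=\left(\begin{smallmatrix}1&-2\\-2&1\end{smallmatrix}\right)$ and $q=-(1,1)$ the zeros of $G_q$ are $(0,0)$, $(1,0)$ and $(0,1)$, with indices $1,-1,-1$. Hence $\deg\calc=-1$.
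\end{remark}

\section{Optimality of the hypotheses and of the estimates}\label{sec opt}

\subsection{Proof of Theorem \ref{th necessary}}

Theorem \ref{th apriori} shows that (i) implies (ii). A solution as in (iii) solves \eqref{P} with the matrix $\calc$ and with $h=\bar h+\lambda(\calc'-\calc)u$. So (ii) implies (iii), with $\delta=1/(2C\lambda)$.

Assume that (i) fails. Let $G(\bar\xi)=0$ with $\bar\xi_j>0$ for some $j$, and put $\bar s=\bar\xi+\Phi(\bar\xi)$. By \eqref{defG}, $\bar s^{\,+}=\bar\xi$. Lemma \ref{lem degree one}, with $h=\bar h$, provides a fixed point $u^k$ of $\mathcal A^1_{1,k\bar s}$ for each $k\in\mathbb N$. That is,
$$
-H[u^k]=\lambda\calc u^k+\bar h+\chi_ky^k,\qquad y^k=k\bar s-\lambda m(u^k)-\Phi(\lambda m(u^k)).
$$
By Proposition \ref{prop key}, $\lambda m(u^k)/k\to\bar\xi$ and $\norm{u^k}_\infty\le Ck$. It follows that $\norm{u^k}_\infty\to\infty$ and $y^k/k\to0$.

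By \eqref{chi theta} we have $d\ge1/(Ck)$ on the set $\{\chi_k>0\}$. On this set Proposition \ref{prop flat}(ii), with $L^2=Ck$, gives
$$\lambda u^k_j\ge\lambda m(u^k_j)-C(\sqrt k+\ln k)\ge k\bar\xi_j/2\quad\text{for large }k .$$
Define $\calc^k$ by adding the vector $\chi_ky^k/(\lambda u_j^k)$ to the $j$-th column of $\calc$ on $\{\chi_k>0\}$. Then $\norm{\calc^k-\calc}\to0$ and $-H[u^k]=\lambda\calc^ku^k+\bar h$. So (iii) fails.

Condition \eqref{R} is open, since replacing $\calc$ by $\calc'$ changes $G(\xi)$ by at most $\norm{\calc'-\calc}\,|\xi|$. To prove density, let $y\in\R^n$ and suppose that the matrix $(c_{ij}+y_i)$ violates \eqref{R}. Then there is $\xi\ge0$, with $\sum_j\xi_j=1$ and with support $J\neq\emptyset$, such that $y_i=-\Phi_i(\xi)$ for $i\in J$. Thus $(y_i)_{i\in J}$ lies in a fixed Lipschitz image of a simplex of dimension $|J|-1$, which is a null subset of $\R^J$. Hence $(c_{ij}+y_i)$ satisfies \eqref{R} for almost every $y$. \qed

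\subsection{Proof of Theorem \ref{th coop}, item 3}

We begin with case (b). Let $\bar\xi\ge0$ be nonzero, with $\calc\bar\xi=0$. By Lemma \ref{lem degree one}, with $h=0$, the operator $\mathcal A^0_{1,k\bar\xi}$ has a fixed point $u^k$. Since now $\Phi(\xi)=\calc\xi$, it satisfies
$$-H[u^k]=f^k:=\lambda\calc\big(u^k-m(u^k)\big)+y^k,\qquad y^k=k\bar\xi-\lambda m(u^k).$$
So $u^k$ solves \eqref{P} with $h^k=y^k+\calc y^k$. It is enough to show that $y^k$ is bounded, for then $h^k$ is bounded and $|m(u^k)|\to\infty$.

Suppose that $L_k^2=\max\{[f^k],|y^k|\}\to\infty$ and $y^k/L_k^2\to\bar y$ along a subsequence. Proposition \ref{prop flat}(ii) gives
\begin{equation}\label{f minus y}
|f^k-y^k|\le CL_kW_{L_k}\quad\text{in }\Omega .
\end{equation}
Hence Proposition \ref{prop limit} applies to the $i$-th equation with $g\equiv\bar y_i$, and gives $\bar y_i\le0$. If $\bar y_i<0$, it also gives $m(u_i^k)\le\sigma$, so that $y_i^k\ge-\lambda\sigma$, which is absurd. Thus $|y^k|=o(L_k^2)$. By \eqref{f minus y}, for large $k$,
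$$|f^k|\le\tfrac14L_k^2W_{L_k}\le(L_k/2)^2W_{L_k/2},$$
that is, $[f^k]\le L_k^2/4$. This contradicts the definition of $L_k$.

In case (a), suppose that the $j$-th column vanishes. Case (b), with $n=1$ and the zero matrix, gives solutions of $-H_j[v_k]=t_k$, $v_k|_{\partial\Omega}=0$, with $t_k\in\R$ bounded and $\norm{v_k}_\infty\to\infty$. We take $u^k=v_ke_j$ and $h^k=t_ke_j$, where $e_j$ is the $j$-th coordinate vector. \qed

\subsection{Three examples}

\begin{example}[Without \eqref{R}, the matrix alone does not decide]\label{ex M}
Consider the system
$$
\left\{
\begin{array}{rcl}
-\Delta u_1-|Du_1|^2&=&\lambda(u_2-u_3)+h_1\\
-\Delta u_2-|Du_2|^2&=&-\lambda(u_1+u_2)+h_2\\
-\Delta u_3-\mu|Du_3|^2&=&-\lambda(u_1+u_3)+h_3
\end{array}
\right.
$$
with zero boundary values. The zeros of $G$ are the nonnegative multiples of $e_1$, so \eqref{R} fails.

\emph{For $\mu=1$ there is no a priori bound with $h$ bounded.} Take $v_k,t_k$ as in the previous proof, $u_1=v_k$ and $h=(t_k,0,0)$. Let $u_2=u_3$ solve the second equation. This is possible by Theorem \ref{th degree}, since the $1\times1$ matrix $(-1)$ has degree $1$. We obtain an unbounded sequence of solutions.

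\emph{For small $\mu>0$ the solutions are uniformly bounded when $\lambda\in[\Lambda_1,\Lambda_2]\subset(0,\infty)$ and $h$ is bounded.} Let $\ell=\operatorname{diam}\Omega$, fix a ball $B_{2\rho}(x_0)\subset\subset\Omega$, and let $\sqrt\mu\le\rho/(8\ell)$. Suppose that $T=\lambda\norm{u}_\infty\to\infty$ along a sequence of solutions. Their right-hand sides $f$ eventually satisfy $|f|\le L^2:=3T$. Comparison with an affine function of slope $2\sqrt T$ gives $u_2\ge-2\ell\sqrt T$.

By \eqref{almost zero}, $\lambda m(u)/T\to e_1$. So Proposition \ref{prop flat}(ii),(iii) shows that eventually $f_3\le-T/2$ in $\Omega_L$ and $u_3\le\sigma$. The function
$$\varphi=\sigma+\frac{\sqrt{T/\mu}}{8\rho}\,\big(|x-x_0|^2-4\rho^2\big)$$
satisfies $\Delta\varphi+\mu|D\varphi|^2\le C\sqrt T+T/4$ in $B_{2\rho}(x_0)$. By comparison $u_3\le\varphi$ in this ball, and hence $u_3\le\sigma-3\ell\sqrt T$ in $B_\rho(x_0)$. Therefore
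$$f_1\ge\Lambda_1(\ell\sqrt T-\sigma)-\norm{h}_\infty\to\infty\quad\text{in }B_\rho(x_0),$$
which contradicts Lemma \ref{lem obstruction}.
\end{example}

\begin{example}[The three terms in \eqref{main est}]\label{ex rates}
Consider the equation $-\Delta u-|Du|^2=\lambda u+h$. For $h=0$ and $\lambda\to0$, Theorem \ref{th degree} gives solutions of size $1/\lambda$. For $h=-t$ with $t\ge t_0(1+\lambda^2)$, Theorem \ref{th many} gives solutions of size $t/\lambda$.

Finally let $h=0$, and let $(\lambda_1,\varphi_1)$ be the first Dirichlet eigenpair of $-\Delta$. The function $\overline u=-\delta\lambda\varphi_1^2$ satisfies
$$\Delta\overline u+|D\overline u|^2+\lambda\overline u\le\delta\lambda\varphi_1^2\big(2\lambda_1+4\delta\lambda|D\varphi_1|^2-\lambda\big)\le0$$
if $8\delta\norm{D\varphi_1}_\infty^2=1$ and $\lambda\ge4\lambda_1$. For large $\ell$, the function $\underline u=-\ell(1+x_1-\min_{\overline\Omega}x_1)$ is a subsolution lying below $\overline u$. The method of sub- and supersolutions, applied to the semilinear equation for $e^u$, gives a solution $u\le\overline u$. Thus $\norm{u}_\infty\ge c\lambda$ for large $\lambda$.
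\end{example}

\begin{example}[Quadratic coupling of the gradients]\label{ex gamma}
Let $\Omega=(0,2\pi)$, $n=2$ and $H_i[v]=v''+(v')^2$, and fix any $\calc$ and $\lambda$. The functions
$$u^k=\big(\cos kx-1+\tfrac k2\sin x,\ \sin kx\big),\qquad k\in\mathbb N,$$
vanish on $\partial\Omega$ and form an unbounded sequence. The Euclidean norm of $Du^k$ is at least $k/2$. They solve \eqref{P} with $h=-H[u^k]-\lambda\calc u^k$, and $|h|\le Ck^2\le\beta|Du^k|^2$ with $\beta$ independent of $k$. So Theorem \ref{th gradient} fails for $\gamma=2$.
\end{example}

\end{document}
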